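\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\Lim}{Lim}

\title{Martingale driven BSDEs and decoupled mild solutions:\\
a short proof by differentiation of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Barrasso and Russo proved that the semilinear Pseudo-PDE attached to a general
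Markov process has exactly one {\it decoupled mild solution}, and that it is
represented by BSDEs driven by a c\`adl\`ag martingale. We give a short,
self-contained proof of this theorem in its full generality. The mild equations
prescribe the potential of the generalized gradient, and we recover the gradient
by differentiating that potential. The proof needs no additive functionals,
extended generators, stochastic integrals or It\^o formula.

\bigskip
{\bf MSC 2020} Classification. 60H30; 60H10; 60J35; 60J45; 35S05.

\bigskip
{\bf KEY WORDS AND PHRASES.} Decoupled mild solutions; identification problem;
Markov processes; potentials; backward stochastic differential equation.

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP90,PP92}, backward stochastic
differential equations (BSDEs) have served to represent solutions of semilinear
parabolic PDEs. If $(Y^{s,x},Z^{s,x})$ solves a Brownian BSDE whose coefficients
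depend on a diffusion $X$ started from $x$ at time $s$, then, under continuity
assumptions, $u(s,x):=Y^{s,x}_s$ is a viscosity solution. It is also known
\cite{EPQ} that $Z^{s,x}=v(\cdot,X)$ for a Borel function $v$. The
{\it identification problem} asks for an analytic description of $v$ when $u$
need not have a gradient.

Barrasso and Russo \cite{BR} solved it for a Markov process
$(\PP^{s,x})$ with values in a Polish space $E$, given by a martingale problem for
an operator $a$ and a clock $V$. For functions $\psi_1,\dots,\psi_d$ in the domain
of $a$, they consider the {\it Pseudo-PDE}
\begin{equation}\label{PDE}
a(u)+f(\cdot,\cdot,u,\Gamma^{\psi}(u))=0\ \text{ on }[0,T]\times E,
\qquad u(T,\cdot)=g,
\end{equation}
where $\Gamma^{\psi}(u)_i:=a(u\psi_i)-ua(\psi_i)-\psi_ia(u)$. They treat
$v=\Gamma^\psi(u)$ as a second unknown and write the equations for
$u,u\psi_1,\dots,u\psi_d$ in mild form. This defines {\it decoupled mild
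solutions}, see Definition \ref{DefMild}. Their main result, Theorem 5.20 of
\cite{BR}, says that for Lipschitz $f$ there is exactly one such solution, namely
$(s,x)\mapsto Y^{s,x}_s$, where under $\PP^{s,x}$
\begin{equation}\label{MBSDE}
Y^{s,x}_t=g(X_T)+\int_t^Tf\Big(r,X_r,Y^{s,x}_r,
\frac{d\langle M^{s,x},M[\psi]^{s,x}\rangle}{dV}(r)\Big)dV_r
-(M^{s,x}_T-M^{s,x}_t),
\end{equation}
and $M[\psi]^{s,x}$ is the martingale part of $\psi(\cdot,X)$.

The main difficulty is to find a single Borel function $v$ which represents the
density in \eqref{MBSDE} under all the measures $\PP^{s,x}$, although these may be
mutually singular. In \cite{BR}, that function is supplied by a theory of brackets
of time-dependent additive functionals, developed in \cite{BRAF}. With the help of
\cite{BR1,BR2}, the authors then extend $a$ and $\Gamma^\psi$ and introduce an
intermediate notion of martingale solution. They relate it both to BSDEs and to
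mild solutions by semimartingale calculus. The later path-dependent version
\cite{BRpath} also rests on additive functionals. We know of no earlier proof
which avoids them.

Our starting point is that, once the driver is frozen, the mild equations give $u$
explicitly and say of $v_i$ only that its potential is an explicit Borel function
$w_i$. We therefore {\it define} $v_i$ as the derivative of $w_i$ along the
transition kernel. When $V_t\equiv t$, this reads
\[
v_i(t,x)=\lim_{n\to\infty}
n\Big(w_i(t,x)-P_{t,t+1/n}\big[w_i(t+1/n,\cdot)\big](x)\Big).
\]
This formula involves no initial condition. One lemma shows that it recovers the
density under every $\PP^{s,x}$, and so gives at once the existence of $v$, its
uniqueness and its link with the BSDE. The rest of the proof consists of the
ordinary product rule and one contraction, which acts on the scalar driver.

The ingredients have a history. Recovering a density from difference quotients of
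a potential is a classical idea, see Mokobodzki \cite{Mok} and Airault and
F\"ollmer \cite{AF}. Lemma \ref{Deriv} is an easy square integrable instance of
it. Iterating on the finite variation part of a BSDE alone, with no stochastic
integration, is the method of Liang, Lyons and Qian \cite{LLQ}. For estimates by
conditional expectations see also El Karoui and Huang \cite{EH}. The computation
in Proposition \ref{Linear} is the one behind the energy formula, see Chapter VI of
\cite{DM}. Passing to the pointwise limit in Markovian Picard iterates comes from
\cite{EPQ} and is also done in \cite{BR}. Our contribution is to apply the
differentiation directly to the mild equations, which removes the intermediate
theory.

Section \ref{SPrelim} states the textbook facts that we use. Section \ref{SBSDE}
contains the contraction and Section \ref{SMarkov} the differentiation lemma. In
Section \ref{SPDE} we solve the linear problem and deduce the result, Theorem
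\ref{Main}. A routine monotone class argument is left to Appendix \ref{App}. No
result of \cite{BR} or of its companion papers enters the proofs.

\section{Preliminary notions and notations}\label{SPrelim}

We fix $T>0$ and a continuous non-decreasing function $V:[0,T]\to\RR_+$ with
$V_0=0$.
\begin{itemize}
\item For a real sequence, $\Lim_n c_n$ is its limit if that exists in $\RR$, and
$0$ otherwise. Applied pointwise, $\Lim$ preserves Borel measurability.
\item For $n\ge1$ and $t\in[0,T]$ we set
\[
\theta_n(t):=\max\{r\in[t,T]:V_r\le V_t+1/n\}.
\]
The function $\theta_n$ is non-decreasing, hence Borel. Either $\theta_n(t)=T$ or
$V_{\theta_n(t)}=V_t+1/n$.
\item Martingales are taken c\`adl\`ag, on a stochastic basis fulfilling the usual
conditions. For square integrable martingales $M,N$, the {\bf angle bracket}
$\langle M,N\rangle$ is the predictable process of integrable variation, starting
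from $0$, such that $MN-\langle M,N\rangle$ is a martingale.
\item We use two standard facts, see Chapters VI and VII of \cite{DM}. A
predictable martingale of finite variation is constant. For predictable $\varphi$,
the Kunita--Watanabe inequality holds:
\begin{equation}\label{KW}
\EE\int_t^T|\varphi_r|\,|d\langle M,N\rangle_r|
\le\Big(\EE\int_t^T\varphi_r^2\,d\langle N\rangle_r\Big)^{1/2}\|M_T-M_t\|_{L^2}.
\end{equation}
\item Let $\varphi\in L^2(\RR)$. By Lebesgue's differentiation theorem,
$n\int_b^{b+1/n}\varphi\to\varphi(b)$ for a.e.\ $b$. By the Hardy--Littlewood
maximal inequality, the function $b\mapsto\sup_n|n\int_b^{b+1/n}\varphi|$ has
$L^2$ norm at most $C_0\|\varphi\|_{L^2}$, with $C_0$ universal. See Chapter I,
Section 1 of \cite{Stein}.
\end{itemize}

The last item carries over to the clock $V$.

\begin{lemma}\label{HL}
For $z\in L^2(dV)$ let $S_nz(t):=n\int_t^{\theta_n(t)}z_r\,dV_r$. Then $S_nz\to z$
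$dV$-a.e., and $\|\sup_n|S_nz|\,\|_{L^2(dV)}\le C_0\|z\|_{L^2(dV)}$.
\end{lemma}
\begin{proof}
The map $\rho(b):=\min\{r:V_r=b\}$ sends Lebesgue measure on $[0,V_T]$ to $dV$.
Let $\varphi:=z\circ\rho$, extended by $0$ to $\RR$. Then
$S_nz(\rho(b))=n\int_b^{b+1/n}\varphi$ for $b\in[0,V_T]$, and the last item above
applies.
\end{proof}

\section{BSDEs driven by a c\`adl\`ag martingale}\label{SBSDE}

In this section a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ and an initial time
$t_0\in[0,T]$ are fixed, and processes are indexed by $[t_0,T]$. We write
\[
\|F\|_t:=\Big(\EE\int_t^TF_r^2\,dV_r\Big)^{1/2}.
\]
Let $\HH$ be the Hilbert space of progressive processes with
$\|F\|_{t_0}<\infty$, up to $dV\otimes d\PP$-a.e.\ equality. Let
$\mathcal H^2_0$ be the space of square integrable martingales vanishing at $t_0$.

\begin{hypothesis}\label{HypBSDE}
The data $(\xi,\hat f,N)$ satisfy the following, for some constants $\ell,K$.
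\begin{enumerate}
\item $\xi\in L^2(\cF_T)$.
\item $\hat f(\cdot,y,z)$ is progressive for each $(y,z)\in\RR\times\RR^d$,
$\hat f(\cdot,0,0)\in\HH$, and
$|\hat f(t,y,z)-\hat f(t,y',z')|\le\ell\,(|y-y'|+\sum_i|z_i-z_i'|)$.
\item $N^1,\dots,N^d\in\mathcal H^2_0$ and $d\langle N^i\rangle\le K^2dV$.
\end{enumerate}
\end{hypothesis}

\begin{lemma}\label{Density}
For $M\in\mathcal H^2_0$, the densities $Z^i=d\langle M,N^i\rangle/dV$ exist in
$\HH$, and $\|Z^i\|_t\le K\|M_T-M_t\|_{L^2}$ for all $t\in[t_0,T]$.
\end{lemma}
\begin{proof}
By \eqref{KW}, for predictable $\varphi\in\HH$,
\begin{equation}\label{Riesz}
\Big|\EE\int_t^T\varphi_r\,d\langle M,N^i\rangle_r\Big|
\le K\|\varphi\|_t\,\|M_T-M_t\|_{L^2}.
\end{equation}
Riesz's theorem gives a predictable $Z^i\in\HH$ with
$\EE\int_{t_0}^T\varphi\,d\langle M,N^i\rangle=\EE\int_{t_0}^T\varphi Z^i\,dV$ for
all such $\varphi$. So $\langle M,N^i\rangle-\int_{t_0}^\cdot Z^idV$ is a
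predictable martingale of finite variation, and it vanishes. Taking $\varphi=Z^i$
in \eqref{Riesz} gives the bound.
\end{proof}

\begin{definition}\label{DefBSDE}
A {\bf solution of} $BSDE(\xi,\hat f,N)$ on $[t_0,T]$ is a couple $(Y,M)$, with
$Y$ c\`adl\`ag adapted, $\|Y\|_{t_0}<\infty$ and $M\in\mathcal H^2_0$, such that
up to indistinguishability
\[
Y=\xi+\int_\cdot^T\hat f\Big(r,Y_r,\frac{d\langle M,N\rangle}{dV}(r)\Big)dV_r
-(M_T-M_\cdot).
\]
\end{definition}

\begin{notation}\label{NotPhi}
For $F\in\HH$, let $(Y^F,M^F)$ be the unique couple, with $Y^F$ c\`adl\`ag adapted
and $M^F\in\mathcal H^2_0$, such that
\begin{equation}\label{Frozen}
\xi+\int_t^TF_r\,dV_r=Y^F_t+(M^F_T-M^F_t),\qquad t\in[t_0,T].
\end{equation}
Explicitly, $M^F$ is the martingale $\EE[\xi+\int_{t_0}^TF\,dV|\cF_\cdot]$ minus
its initial value, and $Y^F_t=\EE[\xi+\int_t^TF\,dV|\cF_t]$. In particular
$Y^F\in\HH$. We set
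\[
Z^F:=\frac{d\langle M^F,N\rangle}{dV}\in\HH^d,\qquad
\Phi(F):=\hat f(\cdot,Y^F,Z^F)\in\HH.
\]
\end{notation}

\begin{proposition}\label{Contraction}
Under Hypothesis \ref{HypBSDE}, $\Phi$ is a contraction for an equivalent norm on
$\HH$. If $F$ is its fixed point, then $(Y^F,M^F)$ is the unique solution of
$BSDE(\xi,\hat f,N)$.
\end{proposition}
\begin{proof}
For $n\ge1$ consider the equivalent norm $\tn{F}:=\sup_te^{n^2V_t}\|F\|_t$. Take
two elements of $\HH$, and mark with a bar the differences of the corresponding
processes. By \eqref{Frozen},
$\int_t^T\bar F\,dV=\bar Y_t+(\bar M_T-\bar M_t)$. The two terms on the right are
orthogonal in $L^2$, so the norm of each is at most
\[
\Big\|\int_t^T\bar F_r\,dV_r\Big\|_{L^2}
\le n^{-1/2}\|\bar F\|_t+V_T^{1/2}\|\bar F\|_{\theta_n(t)}
\le\varepsilon_n\,e^{-n^2V_t}\tn{\bar F},
\]
where $\varepsilon_n:=n^{-1/2}+V_T^{1/2}e^{-n}$. Here we have cut the integral at
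$\theta_n(t)$ and applied the Cauchy--Schwarz inequality to each piece. It follows
that $\tn{\bar Y}\le V_T^{1/2}\varepsilon_n\tn{\bar F}$ and, by Lemma
\ref{Density}, that $\tn{\bar Z^i}\le K\varepsilon_n\tn{\bar F}$. So $\Phi$ has
Lipschitz constant at most $\ell(V_T^{1/2}+dK)\varepsilon_n$, which is less than
$1$ for large $n$.

If $F=\Phi(F)$, then \eqref{Frozen} is the BSDE. Conversely, let $(Y,M)$ be a
solution and $F:=\hat f(\cdot,Y,d\langle M,N\rangle/dV)\in\HH$. Then $(Y,M)$
satisfies \eqref{Frozen}, so $(Y,M)=(Y^F,M^F)$ and $F=\Phi(F)$.
\end{proof}

\section{Canonical Markov classes and differentiation of potentials}
\label{SMarkov}

Let $E$ be a Polish space and $\Omega$ the canonical space of c\`adl\`ag paths
from $[0,T]$ to $E$. Let $X$ be the coordinate process, $\cF$ the $\sigma$-field
it generates and $(\cF_t)$ its right-continuous natural filtration.

\begin{definition}\label{DefMarkov}
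A {\bf canonical Markov class, measurable in time,} is a family
$(\PP^{s,x})_{(s,x)\in[0,T]\times E}$ of probabilities on $(\Omega,\cF)$ such
that, with $P_{s,t}(x,A):=\PP^{s,x}(X_t\in A)$ for Borel $A\subset E$,
\begin{enumerate}
\item $\PP^{s,x}$-a.s., $X_t=x$ for all $t\le s$;
\item $(s,x)\mapsto P_{s,t}(x,A)$ is Borel for all $t$ and $A$;
\item $\PP^{s,x}(X_r\in A|\cF_t)=P_{t,r}(X_t,A)$ a.s.\ for $s\le t\le r$.
\end{enumerate}
\end{definition}

We fix such a class and write $P_{s,t}[\phi](x):=\EE^{s,x}[\phi(X_t)]$. Under
$\PP^{s,x}$ we always use the completed filtration. We denote by $\HH^{s,x}$ the
space $\HH$ for that basis and $t_0=s$. The next lemma is the usual extension of
items 2 and 3 to functionals of the path, and is proved in Appendix \ref{App}.

\begin{lemma}\label{Markov}\leavevmode
\begin{enumerate}
\item If $\chi:[0,T]\times\Omega\to[0,\infty]$ is measurable, then
$(t,x)\mapsto\EE^{t,x}[\chi(t,\cdot)]$ is Borel.
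\item {\rm (Markov property.)} Let $s\le t$, and let $\chi$ be
$\sigma(X_r,r\ge t)$-measurable and either non-negative or
$\PP^{s,x}$-integrable. Then $\EE^{s,x}[\chi|\cF_t]=\EE^{t,X_t}[\chi]$
$\PP^{s,x}$-a.s.
\end{enumerate}
\end{lemma}

\begin{notation}
For $p\in\{1,2\}$, $\cL^p_X$ is the space of Borel $\phi:[0,T]\times E\to\RR$ with
$\EE^{s,x}\int_s^T|\phi(r,X_r)|^pdV_r<\infty$ for all $(s,x)$. The {\bf potential}
of $\phi\in\cL^1_X$ is the Borel function
\[
R[\phi](s,x):=\EE^{s,x}\int_s^T\phi(r,X_r)\,dV_r
=\int_s^TP_{s,r}[\phi(r,\cdot)](x)\,dV_r.
\]
A Borel set $A\subset[0,T]\times E$ has {\bf zero potential} if
$R[1_A]\equiv0$.
\end{notation}

Thus $\phi,\phi'\in\cL^2_X$ agree up to a zero potential set if and only if
$\phi(\cdot,X)=\phi'(\cdot,X)$ in every $\HH^{s,x}$. We now introduce the operator
which will invert $R$.

\begin{definition}\label{DefD}
For Borel $w:[0,T]\times E\to\RR$ we set $Dw:=\Lim_nD_nw$, where
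\[
D_nw(t,x):=n\Big(w(t,x)-P_{t,\theta_n(t)}\big[w(\theta_n(t),\cdot)\big](x)\Big)
\]
if the integral converges absolutely, and $D_nw(t,x):=0$ otherwise.
\end{definition}

These functions are Borel by item 1 of Lemma \ref{Markov}.

\begin{lemma}\label{Deriv}
Fix $(s,x)$. Let $w$ be Borel, let $Z\in\HH^{s,x}$, and suppose that for every
$t\in[s,T]$
\begin{equation}\label{Pot}
w(t,X_t)=\EE^{s,x}\Big[\int_t^TZ_r\,dV_r\Big|\cF_t\Big]\quad\PP^{s,x}\text{-a.s.}
\end{equation}
Then $Z=Dw(\cdot,X)$ $dV\otimes d\PP^{s,x}$-a.e.\ on $[s,T]\times\Omega$.
\end{lemma}
\begin{proof}
The Markov property and \eqref{Pot}, used at times $t$ and $\theta_n(t)$, give
\[
D_nw(t,X_t)=\EE^{s,x}[S_nZ(t)|\cF_t]\quad\text{a.s.},\qquad t\in[s,T].
\]
Apply Lemma \ref{HL} to the paths of $Z$, extended by $0$ before $s$. By Fubini's
theorem, for $dV$-a.e.\ $t\in[s,T]$,
\[
S_nZ(t)\to Z_t\ \text{ a.s.}\qquad\text{and}\qquad
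\EE^{s,x}\big[\sup_n|S_nZ(t)|^2\big]<\infty.
\]
For such $t$, dominated convergence for conditional expectations yields
$D_nw(t,X_t)\to\EE^{s,x}[Z_t|\cF_t]=Z_t$ a.s. Hence $Dw(t,X_t)=Z_t$ a.s., and
Fubini's theorem concludes.
\end{proof}

\begin{remark}
The maximal inequality makes the whole sequence converge almost everywhere.
Convergence in $\HH^{s,x}$ would only give this along a subsequence depending on
$(s,x)$, and so would not single out one function $Dw$.
\end{remark}

\section{Pseudo-PDEs and associated Markovian BSDEs}\label{SPDE}

\subsection{The concepts}

Let $a$ be a linear operator from a space $\mathcal D(a)$ of real Borel functions
on $[0,T]\times E$ to the real Borel functions. We suppose that the Markov class
solves the {\bf martingale problem} for $(\mathcal D(a),a,V)$. This means that for
all $\phi\in\mathcal D(a)$ and all $(s,x)$,
\[
M[\phi]^{s,x}_t:=\phi(t,X_t)-\phi(s,x)-\int_s^ta(\phi)(r,X_r)\,dV_r,
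\qquad t\in[s,T],
\]
is a c\`adl\`ag square integrable $\PP^{s,x}$-martingale. We extend it by $0$ to
$[0,s]$. We are given $\psi_1,\dots,\psi_d\in\mathcal D(a)$ and Borel functions
$g:E\to\RR$ and $f:[0,T]\times E\times\RR\times\RR^d\to\RR$.

\begin{hypothesis}\label{Hyp}\leavevmode
\begin{enumerate}
\item For each $i$, $a(\psi_i)\in\cL^2_X$, and there is a constant $K$ with
$d\langle M[\psi_i]^{s,x}\rangle\le K^2dV$ for all $(s,x)$.
\item $\EE^{s,x}\big[g(X_T)^2+\int_0^Tf(r,X_r,0,0)^2dV_r\big]<\infty$ for all
$(s,x)$.
\item $f(t,x,y,z)$ is Lipschitz in $(y,z)$, uniformly in $(t,x)$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
The assumptions of Theorem 5.20 in \cite{BR} imply Hypothesis \ref{Hyp}. The
standing Hypothesis 5.1 there requires $a(\psi_i)\in\cL^2_X$ and a bounded density
for $\langle M[\psi_i]^{s,x}\rangle$, which gives item 1. The conditions
$H^{mom}(\zeta,\eta)$ and $H^{lip}(\zeta,\eta)$ consist of item 3 and of the bounds
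$|g|\le C(1+\zeta)$ and $|f(t,\cdot,0,0)|\le C'(1+\eta)$, where
$\EE^{s,x}[\zeta^2(X_T)+\int_0^T\eta^2(X_r)dV_r]<\infty$. These give item 2.
\end{remark}

Hypothesis \ref{Hyp} is in force from now on. By the definition of
$M[\psi_i]^{s,x}$ and item 1, the variables $\psi_i(t,X_t)$, $t\in[s,T]$, are
bounded in $L^2(\PP^{s,x})$. In particular $\psi_i\in\cL^2_X$. If
$u,v_1,\dots,v_d\in\cL^2_X$, then $f(\cdot,\cdot,u,v)\in\cL^2_X$ by items 2 and 3.
By the Cauchy--Schwarz inequality, all the terms in the next definition are
therefore finite. It is Definition 5.13 of \cite{BR}, written with the operator
$R$.

\begin{definition}\label{DefMild}
A couple $(u,v)\in\cL^2_X\times(\cL^2_X)^d$ solves the {\bf identification
problem} $IP(f,g)$ if, with $h=f(\cdot,\cdot,u,v)$, we have at every point of
$[0,T]\times E$
\begin{equation}\label{Mild}
\left\{\begin{array}{rcl}
u&=&P_{\cdot,T}[g]+R[h],\\[2pt]
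u\psi_i&=&P_{\cdot,T}[g\psi_i(T,\cdot)]-R[v_i+ua(\psi_i)-\psi_ih],
\qquad1\le i\le d.
\end{array}\right.
\end{equation}
A function $u$ is a {\bf decoupled mild solution} of \eqref{PDE} if $(u,v)$ solves
$IP(f,g)$ for some $v$.
\end{definition}

Under $\PP^{s,x}$, the data $\xi=g(X_T)$, $\hat f(t,y,z)=f(t,X_t,y,z)$ and
$N^i=M[\psi_i]^{s,x}$ satisfy Hypothesis \ref{HypBSDE}, both for $t_0=0$ and for
$t_0=s$. Proposition \ref{Contraction} thus justifies the following.

\begin{notation}\label{NotBSDE}
$(Y^{s,x},M^{s,x})$ is the unique solution of \eqref{MBSDE} on $[0,T]$, and
$Z^{s,x}:=d\langle M^{s,x},M[\psi]^{s,x}\rangle/dV$. For $t_0=s$, the map $\Phi$ is
denoted $\Phi^{s,x}$ and its fixed point $F^{s,x}\in\HH^{s,x}$.
\end{notation}

The couple $(Y^{s,x},M^{s,x}-M^{s,x}_s)$ solves the BSDE on $[s,T]$. By
uniqueness,
\begin{equation}\label{Restrict}
(Y^{s,x},Z^{s,x})=(Y^F,Z^F)\ \text{ on }[s,T],\qquad\text{where }F=F^{s,x}.
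\end{equation}

\subsection{Decoupled mild solutions in the linear case}

We first solve \eqref{Mild} for a given $h\in\cL^2_X$. Its first line says that
$u$ is the Borel function $u^h:=P_{\cdot,T}[g]+R[h]$. For every $(s,x)$, with
$F:=h(\cdot,X)\in\HH^{s,x}$, the Markov property gives
\begin{equation}\label{uY}
u^h(t,X_t)=Y^F_t\quad\PP^{s,x}\text{-a.s.},\qquad t\in[s,T].
\end{equation}
In particular $u^h\in\cL^2_X$. The other lines of \eqref{Mild} then say that
$R[v_i]=w^h_i$, where
\[
w^h_i:=P_{\cdot,T}[g\psi_i(T,\cdot)]+R[\psi_ih-u^ha(\psi_i)]-u^h\psi_i
\]
is again Borel. We define
\[
v^h:=(Dw^h_1,\dots,Dw^h_d).
\]

\begin{proposition}\label{Linear}
Let $h\in\cL^2_X$.
\begin{enumerate}
\item For every $(s,x)$, with $F:=h(\cdot,X)$, we have $v^h(\cdot,X)=Z^F$ in
$(\HH^{s,x})^d$.
\item $(u^h,v^h)$ belongs to $\cL^2_X\times(\cL^2_X)^d$ and satisfies
\eqref{Mild}. If $(u,v)$ is another such couple, then $u=u^h$, and $v=v^h$ up to a
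zero potential set.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $(s,x)$ and $i$. Write $\EE_t$ for $\EE^{s,x}[\,\cdot\,|\cF_t]$, and let
$Y:=Y^F$, $M:=M^F$, $Z:=(Z^F)^i$, $\Psi:=\psi_i(\cdot,X)$ and
$G:=a(\psi_i)(\cdot,X)$. By \eqref{Frozen} and the martingale problem, for
$t\in[s,T]$,
\begin{align*}
\alpha_t&:=g(X_T)+\int_t^TF_r\,dV_r=Y_t+(M_T-M_t),\\
\beta_t&:=\Psi_T-\int_t^TG_r\,dV_r=\Psi_t+(N^i_T-N^i_t).
\end{align*}
We compute $\EE_t[\alpha_t\beta_t]$ in two ways. The right-hand expressions give
$\EE_t[\alpha_t]=Y_t$, $\EE_t[\beta_t]=\Psi_t$ and, by the definition of the
bracket,
\[
\EE_t[\alpha_t\beta_t]=Y_t\Psi_t+\EE_t\Big[\int_t^TZ_r\,dV_r\Big].
\]
On the other hand, the paths of the (non-adapted) processes $\alpha,\beta$ are
continuous and of finite variation. The ordinary product rule gives
\[
\alpha_t\beta_t=g(X_T)\Psi_T+\int_t^T(F_r\beta_r-G_r\alpha_r)\,dV_r.
\]
The four processes in the integral are square integrable for
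$dV\otimes d\PP^{s,x}$. By Fubini's theorem we may condition the integrand on
$\cF_r$ before applying $\EE_t$, and so
\[
\EE_t[\alpha_t\beta_t]
=\EE_t\Big[g(X_T)\Psi_T+\int_t^T(F_r\Psi_r-G_rY_r)\,dV_r\Big]
=w^h_i(t,X_t)+Y_t\Psi_t.
\]
The last equality uses \eqref{uY}, the Markov property and the definition of
$w^h_i$. Comparing the two results, we obtain
\begin{equation}\label{Key}
w^h_i(t,X_t)=\EE_t\Big[\int_t^TZ_r\,dV_r\Big]\quad\text{a.s.},\qquad t\in[s,T].
\end{equation}
Lemma \ref{Deriv} now gives item 1.

Since $(s,x)$ is arbitrary, $v^h_i\in\cL^2_X$. Equation \eqref{Key} at $t=s$ reads
$w^h_i(s,x)=R[v^h_i](s,x)$, so $(u^h,v^h)$ satisfies \eqref{Mild}. If $(u,v)$ is
another solution, then $u=u^h$ and $R[v_i]=w^h_i$. By the Markov property,
\eqref{Pot} holds with $w=w^h_i$ and $Z=v_i(\cdot,X)$. Lemma \ref{Deriv} gives
$v_i(\cdot,X)=v^h_i(\cdot,X)$ in every $\HH^{s,x}$.
\end{proof}

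\subsection{Existence, uniqueness and probabilistic representation}

\begin{theorem}[Barrasso and Russo \cite{BR}]\label{Main}
Consider a canonical Markov class, measurable in time, which solves the martingale
problem for $(\mathcal D(a),a,V)$, and assume Hypothesis \ref{Hyp}. Then
\eqref{PDE} has exactly one decoupled mild solution $u$, and for every
$(s,x)\in[0,T]\times E$
\[
u(s,x)=Y^{s,x}_s\quad\PP^{s,x}\text{-a.s.}
\]
Moreover, the function $v$ such that $(u,v)$ solves $IP(f,g)$ is unique up to a
zero potential set. For every $(s,x)$ we have $Y^{s,x}_t=u(t,X_t)$
$\PP^{s,x}$-a.s.\ for all $t\in[s,T]$, and $Z^{s,x}=v(\cdot,X)$
$dV\otimes d\PP^{s,x}$-a.e.\ on $[s,T]\times\Omega$.
\end{theorem}
\begin{proof}
For $h\in\cL^2_X$ let $\Lambda h:=f(\cdot,\cdot,u^h,v^h)\in\cL^2_X$. By \eqref{uY}
and item 1 of Proposition \ref{Linear},
\begin{equation}\label{Intertwine}
(\Lambda h)(\cdot,X)=\Phi^{s,x}(h(\cdot,X))\quad\text{in }\HH^{s,x},
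\text{ for every }(s,x).
\end{equation}

{\it Existence.} Let $h_0:=0$, $h_{k+1}:=\Lambda h_k$ and $h:=\Lim_kh_k$. Fix
$(s,x)$. By \eqref{Intertwine} and Proposition \ref{Contraction}, $h_k(\cdot,X)$
tends to $F^{s,x}$ in $\HH^{s,x}$ at a geometric rate. So
$\sum_k|h_k(\cdot,X)-F^{s,x}|^2$ is integrable, and the convergence also holds
$dV\otimes d\PP^{s,x}$-a.e. Hence $h(\cdot,X)=F^{s,x}$ in $\HH^{s,x}$.

This holds for every $(s,x)$, so $h\in\cL^2_X$ and, by \eqref{Intertwine},
$h=\Lambda h$ up to a zero potential set. The couple $(u^h,v^h)$ satisfies
\eqref{Mild}, and these equations are unchanged when $h$ is modified on such a
set. They therefore hold with $f(\cdot,\cdot,u^h,v^h)$ in place of $h$, which
means that $(u^h,v^h)$ solves $IP(f,g)$.

{\it Representation and uniqueness.} Let $(u,v)$ be any solution of $IP(f,g)$ and
let $h:=f(\cdot,\cdot,u,v)\in\cL^2_X$. By item 2 of Proposition \ref{Linear},
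$u=u^h$, and $v=v^h$ up to a zero potential set. So $h=\Lambda h$ up to such a
set. By \eqref{Intertwine}, $h(\cdot,X)$ is a fixed point of $\Phi^{s,x}$, and
hence equals $F^{s,x}$. Now \eqref{Restrict}, \eqref{uY} and item 1 of Proposition
\ref{Linear} give the stated formulas for $Y^{s,x}$ and $Z^{s,x}$. At $t=s$ the
first one reads $u(s,x)=Y^{s,x}_s$, which determines $u$ at every point. The
second one determines $v$ up to a zero potential set.
\end{proof}

\appendix
\section{Proof of Lemma \ref{Markov}}\label{App}

Let $\chi=\prod_{j=1}^m\phi_j(X_{t_j})$, with $t_1<\dots<t_m$ and $\phi_j$ bounded
Borel. Define bounded Borel functions by $q_m:=\phi_m$ and
$q_j:=\phi_jP_{t_j,t_{j+1}}[q_{j+1}]$. For $s\le t\le t_1$, repeated use of item 3
of Definition \ref{DefMarkov} gives
\[
\EE^{s,x}[\chi|\cF_t]=P_{t,t_1}[q_1](X_t)\quad\text{a.s.}
\]
The case $s=t$ shows that $\EE^{t,y}[\chi]=P_{t,t_1}[q_1](y)$ for all $y$. So the
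Markov property holds for $\chi$.

Now let $t\in[0,T]$ be arbitrary and let $k$ be the first index with $t_k\ge t$.
By item 1 of Definition \ref{DefMarkov},
\[
\EE^{t,x}[\chi]=\Big(\prod_{j:\,t_j<t}\phi_j(x)\Big)P_{t,t_k}[q_k](x),
\]
where the last factor is omitted if $t>t_m$. This is Borel in $(t,x)$ by item 2 of
that definition. So the measurability statement holds for $b(t)\chi$ whenever $b$
is bounded Borel.

The functional monotone class theorem extends both statements to bounded
measurable functionals, and monotone convergence extends them to non-negative
ones. For integrable $\chi$ we take positive and negative parts. \qed

\end{document}
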